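\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{A Volume Argument for Global Existence\\ of Bohmian Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CCC}{\mathbb{C}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\div}{\mathrm{div}\,}
\newcommand{\valpha}{{\boldsymbol \alpha}}
\newcommand{\conf}{\mathcal{Q}}
\newcommand{\flow}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][]{\noindent \textit{Proof#1.}\ }
  {\hfill$\square$\bigskip }

\begin{document}\maketitle

\begin{abstract}
Teufel and Tumulka proved that almost all Bohmian trajectories exist
globally if the current satisfies three integral conditions, one each
for nodes, singularities, and infinity. We give a shorter proof of
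their theorem, which also shows that the condition for nodes can be
dropped. We never divide the current by the density. Instead we follow
the flow of the current itself on configuration-space-time, which is
regular at the nodes and preserves volume. Existence and equivariance
then both follow from one change of variables.
\end{abstract}

\section{Introduction}

In Bohmian mechanics \cite{Bohm52} and in its analogue for the Dirac
equation, the configuration moves with velocity $J/j^0$, where
$j^0=|\psi|^2$ is the density and $J$ the probability current. A
trajectory may cease to exist by hitting a node of $\psi$, by hitting
a singularity of the potential, or by leaving for infinity. The
statistical analysis of the theory \cite{qe} requires that these
events have probability zero and that the motion preserve the
$|\psi|^2$ distribution.

The first proof is due to Berndl et al.\ \cite{bmex}, who estimated
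the flux through surfaces enclosing the dangerous points. Teufel and
Tumulka \cite{TT} found a simpler proof, valid for general currents.
It is the simplest one we know of, and its method is still in use
\cite{Mikki}. They first establish a partial form of equivariance by
applying the divergence theorem to chains of simplices. Next they
classify the ways in which a trajectory can end. Finally they bound
the expected total variation along the trajectory of three quantities:
$\log j^0$, the distance from the origin, and the logarithm of the
distance from a singular set. Each bound has its own hypothesis.
Related criteria against blow-up are known for the continuity equation
\cite[Prop.~8.1.8]{AGS}, \cite[Sec.~7.2]{ACF}, but they assume local
bounds on the derivative or the divergence of the velocity, which
typically fail at nodes.

We observe that the nodes need neither an estimate nor a hypothesis.
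The world lines are the integral curves of the divergence-free field
$j=(j^0,J)$, and for this field a node is an ordinary rest point. A
world line that runs into a node at a finite time $t$ takes an
infinite amount of the curve parameter $s$ to get there. But in the
parameter $s$, a bundle of world lines of probability $p$ sweeps out
fresh space-time volume at the constant rate $p$. If the bundle stays
in a bounded region forever, then $p=0$.

The proof thus consists of one Jacobian (Lemma~\ref{lem:volume}) and
one integral estimate. The lemma on partial equivariance, the
classification of endings, and the estimate of $\log j^0$ are not
needed. The resulting theorem is strictly stronger than Theorem~1 of
\cite{TT} (see Remark~\ref{rem:example}), and its applications are
shorter because the one condition involving $1/j^0$ no longer has to
be checked.

The ingredients are old. That an incompressible flow cannot trap
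incoming orbits in a finite volume is the principle behind
Poincar\'e's recurrence theorem \cite{Poincare} and Schwarzschild's
capture theorem. Lemma~\ref{lem:volume} is a form of the flow-box
formula, which Fleischer and Knauf \cite{FK}, for example, use to show
that collisions in classical mechanics are improbable. The parameter
$s$ occurs in Remark~8 of \cite{TT}, where it serves to reduce escape
to infinity to the node condition. Our treatment of infinity and of
the singularities is the total variation argument of \cite{GT,TT},
written with a single Lyapunov function. What we have not seen before
is the use of space-time volume to dispose of the nodes.

Section~\ref{sec:setup} contains the definitions and the lemma, and
Section~\ref{sec:main} the theorem and its proof.
Sections~\ref{sec:Dirac} and~\ref{sec:Schr} treat the Dirac and the
Schr\"odinger equation.

\section{Setup}\label{sec:setup}

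The setting is that of \cite{TT}.

\subsection{Singularities of the Potential}

The configuration space is the open set
\begin{equation}\label{conf}
  \conf=\RRR^d\setminus(S_1\cup\dots\cup S_n)\,,\qquad n\geq 0\,,
\end{equation}
where the $S_\ell$ are nonempty closed sets on which the potential may
be singular. We write $r_\ell(q)=\mathrm{dist}(q,S_\ell)$. Each
$S_\ell$ is assumed \emph{admissible}, meaning that $r_\ell$ is
differentiable on $\{0<r_\ell<\delta_0\}$ for some $\delta_0>0$.
Affine subspaces, such as the coincidence sets of two particles, are
admissible.

\subsection{The Current and the Equation of Motion}

A \emph{current} is a $C^1$ vector field $j=(j^0,J)$ on
$\RRR\times\conf$ such that
\begin{equation}\label{current}
  \div j=\partial_t j^0+\nabla\cdot J=0\,,\qquad
  j^0>0\ \text{ wherever } j\neq 0\,,
\end{equation}
and such that $\mu_t(dq)=j^0(t,q)\,dq$ is a probability measure on
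$\conf$ for every $t$. The zeros of $j$ are called \emph{nodes}. The
open set $U=\{q\in\conf: j^0(0,q)>0\}$ has $\mu_0(U)=1$. For $q\in U$
let $Q_q(t)$, $0\leq t<\tau_q$, be the maximal forward solution of
\begin{equation}\label{motion}
  \frac{dQ}{dt}=\frac{J}{j^0}\bigl(t,Q(t)\bigr)\,,\qquad Q(0)=q\,.
\end{equation}
For $B\subset\conf$ and $t\geq0$ we put
\[
  \flow_t(B)=\{Q_q(t): q\in B\cap U,\ \tau_q>t\}\,.
\]
The distribution of the configuration at time $t$ is
\[
  \rho_t(C)=\mu_0\{q\in U:\tau_q>t,\ Q_q(t)\in C\}\,,
\]
and the measures $\mu_t$ are \emph{equivariant} on $[0,T]$ if
$\rho_t=\mu_t$ for all $t\in[0,T]$.

\subsection{The Flow of the Current}

We use the following textbook facts about a $C^1$ vector field $j$ on
an open subset of Euclidean space \cite[Chapters II, IV, V]{Hartman}.
\begin{itemize}
\item[(a)] Through each point there is a unique maximal integral curve
$\gamma$. If its forward half lies in a compact subset of the domain,
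then $\gamma(s)$ is defined for all $s\geq0$.
\item[(b)] The flow is $C^1$ on an open domain. Its derivatives with
respect to $s$ and to the initial point solve $Y'=Dj(\gamma(s))\,Y$.
Any square matrix solution of this equation obeys Liouville's formula
$(\det Y)'=(\div j)(\gamma(s))\det Y$.
\end{itemize}

For $q\in U$ let $\gamma_q(s)=(t_q(s),X_q(s))$, $0\leq s<\sigma_q$, be
the maximal forward solution of
\begin{equation}\label{gamma}
  \frac{d\gamma}{ds}=j(\gamma)\,,\qquad \gamma(0)=(0,q)\,.
\end{equation}
The domain of this equation is all of $\RRR\times\conf$, nodes
included. Since nodes are rest points, $\gamma_q$ never meets one, so
$dt_q/ds=j^0(\gamma_q)>0$. Away from the nodes, the fields $j$ and
$(1,J/j^0)$ differ by a positive factor and therefore have the same
orbits. Thus $\gamma_q$ is the world line $t\mapsto(t,Q_q(t))$,
$0\leq t<\tau_q$, reparameterized by
\begin{equation}\label{dtds}
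  dt=j^0\,ds\,.
\end{equation}

The lemma says that in the coordinates $(s,q)$, space-time volume is
$ds\,\mu_0(dq)$.

\begin{lemma}\label{lem:volume}
For every Borel set $B\subset\conf$ and every Borel function $f\geq0$
on $\RRR\times\conf$,
\begin{equation}\label{volume}
  \int_B\mu_0(dq)\int_0^{\sigma_q}ds\,f(\gamma_q(s))
  =\int_0^\infty dt\int_{\flow_t(B)}dq\,f(t,q)\,.
\end{equation}
\end{lemma}

\begin{proof}
Consider the $C^1$ map $\Gamma(s,q)=\gamma_q(s)$. It is injective: if
$\gamma_q(s)=\gamma_{q'}(s')$ with $s\geq s'$, then
$\gamma_q(s-s')=(0,q')$ by uniqueness, so $s=s'$ and $q=q'$ because
$t_q$ is strictly increasing. By (b) and $\div j=0$, its Jacobian does
not depend on $s$. Evaluating it at $s=0$ gives
\[
  \det D\Gamma(s,q)=\det
  \begin{pmatrix} j^0(0,q)&0\\ J(0,q)& I_d\end{pmatrix}=j^0(0,q)>0\,.
\]
Hence $\Gamma$ is a diffeomorphism of the open set
$\{(s,q):q\in U,\ 0<s<\sigma_q\}$ onto its image. It maps the part
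with $q\in B$ onto $\{(t,x):t>0,\ x\in\flow_t(B)\}$, and
\eqref{volume} is the change of variables formula for this map.
\end{proof}

\section{A General Existence Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\conf$ be as in \eqref{conf}, let $j$ be a current, and let
$T>0$. Suppose there is a $\delta\in(0,\delta_0)$ such that, for every
bounded Borel set $B\subset\conf$,
\begin{equation}\label{infinity}
  \int_0^T dt\int_{\flow_t(B)}dq\,
  \Bigl|J(t,q)\cdot\frac{q}{|q|}\Bigr|<\infty
\end{equation}
and, for $\ell=1,\dots,n$,
\begin{equation}\label{singular}
  \int_0^T dt\int_{\flow_t(B)}dq\,{\bf 1}\bigl(r_\ell(q)<\delta\bigr)\,
  \frac{|J(t,q)\cdot\nabla r_\ell(q)|}{r_\ell(q)}<\infty\,.
\end{equation}
Then $\tau_q>T$ for $\mu_0$-almost every $q$, and the measures $\mu_t$
are equivariant on $[0,T]$. If the hypotheses hold for every $T>0$,
then $\mu_0$-almost every solution of \eqref{motion} exists for all
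$t\geq 0$.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item Theorem~1 of \cite{TT} draws the same conclusion from
\eqref{infinity}, \eqref{singular}, and the further assumption that
\begin{equation}\label{nodes}
  \int_0^T dt\int_{\flow_t(B)}dq\,
  \Bigl|\Bigl(\partial_t+\frac{J}{j^0}\cdot\nabla\Bigr)j^0\Bigr|<\infty
\end{equation}
for all bounded Borel sets $B$. There $\delta$ may depend on $\ell$.
This makes no difference, since \eqref{singular} persists when
$\delta$ is decreased.
\item\label{rem:reverse} As in \cite{TT}, negative times are covered
by applying the theorem to the current $(j^0(-t,q),-J(-t,q))$.
\end{enumerate}

\begin{proof}[ of Theorem~\ref{thm:main}]
The function
\[
  W(q)=\sqrt{1+|q|^2}+\sum_{\ell=1}^n\int_{r_\ell(q)}^\infty du\,
  \max\Bigl(\frac1u-\frac1\delta,\,0\Bigr)
\]
is differentiable and locally Lipschitz on $\conf$. It tends to
$\infty$ as $|q|\to\infty$ or $r_\ell(q)\to0$, so the sets
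$\{W\leq C\}$ are compact subsets of $\conf$. By the chain rule,
$|J\cdot\nabla W|$ is at most the sum of the integrands in
\eqref{infinity} and \eqref{singular}. Hence, for
\[
  f(t,q)={\bf 1}(t\leq T)\,\Bigl(|J(t,q)\cdot\nabla W(q)|+\E^{-|q|}\Bigr)\,,
\]
the right side of \eqref{volume} is finite for every bounded $B$.
Therefore
\begin{equation}\label{finite}
  \int_0^{\sigma_q}ds\,f(\gamma_q(s))<\infty
\end{equation}
for $\mu_0$-almost every $q$.

Take such a $q$ and suppose that $\tau_q\leq T$, so that $t_q(s)<T$
for all $s$. Then
\[
  \Bigl|\frac{d}{ds}W(X_q(s))\Bigr|=|J\cdot\nabla W|(\gamma_q(s))
  \leq f(\gamma_q(s))\,,
\]
and by \eqref{finite} the curve $\gamma_q$ stays in a compact set
$K=[0,T]\times\{W\leq C\}$. By (a), $\sigma_q=\infty$. But
$f\geq\E^{-C}$ on $K$, contradicting \eqref{finite}. This proves that
$\tau_q>T$ almost surely.

For equivariance, apply \eqref{volume} with $B=\conf$ and $f=j^0g$,
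where $g\geq0$ is Borel and vanishes for $t>T$. By \eqref{dtds} and
what we have just proved,
\[
  \int_0^T dt\int_\conf\rho_t(dq)\,g(t,q)
  =\int_\conf\mu_0(dq)\int_0^{\sigma_q}ds\,(j^0g)(\gamma_q(s))
  \leq\int_0^T dt\int_\conf\mu_t(dq)\,g(t,q)\,.
\]
The measures $dt\,\rho_t(dq)$ and $dt\,\mu_t(dq)$ on
$[0,T]\times\conf$ both have mass $T$, so they are equal. Thus, for
each continuous $b$ with compact support in $\conf$,
\[
  \int_\conf\mu_0(dq)\,b(Q_q(t))=\int_\conf dq\,j^0(t,q)\,b(q)
\]
for almost every $t\in[0,T]$. Both sides are continuous in $t$ by
dominated convergence, so $\rho_t=\mu_t$ for every $t\in[0,T]$. The
last assertion of the theorem follows by taking $T=1,2,\dots$.
\end{proof}

\noindent\textbf{Remarks.}
\begin{enumerate}
\addtocounter{enumi}{2}
\item The set $K$ may contain nodes. Fact (a) applies to \eqref{gamma}
all the same, because $j$ is $C^1$ at the nodes too. This regularity,
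which is also assumed in \cite{TT}, is what makes \eqref{nodes}
unnecessary.

\item\label{rem:example} Condition \eqref{nodes} does not follow from
the other hypotheses. On $\conf=\RRR^2$, with polar coordinates
$(r,\theta)$, take
\[
  J=(-q_2,q_1)\,,\qquad
  j^0=c\,\exp\Bigl(-r^2-\frac{2+\cos\theta}{r^2}\Bigr)\,,
\]
with $j^0=0$ at the origin and $c$ a normalizing constant. This is a
smooth, time-independent current, and \eqref{infinity} holds because
$J\cdot q=0$. The trajectories go around the circles $r=\mathrm{const}$,
so $\flow_t(B)=B$ for the punctured unit disc $B$. The integrand in
\eqref{nodes} is $|\partial_\theta\log j^0|=|\sin\theta|/r^2$, whose
integral over $B$ is infinite.
\end{enumerate}

\section{Global Existence of Bohm--Dirac Theory}\label{sec:Dirac}

In this section and the next we recover the applications given in
\cite{TT}. The checks of \eqref{infinity} and \eqref{singular} are
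essentially the ones made there. The following statement contains
Corollaries~1 and~2 of \cite{TT}, without the assumption on the
derivatives of $j^0$ made in the latter.

\begin{corollary}\label{cor:bounded}
Let the $S_\ell$ be affine subspaces of codimension at least $2$. Let
$j$ be a current with $|J|\leq c\,j^0$ for a constant $c$, and let $J$
be bounded on bounded sets (which is automatic if $\conf=\RRR^d$).
Then $\mu_0$-almost every trajectory exists for all $t\in\RRR$, and
the $\mu_t$ are equivariant.
\end{corollary}

\begin{proof}
For bounded $B$, the sets $\flow_t(B)$ with $0\leq t\leq T$ lie in one
ball. On this ball $J$ is bounded for $0\leq t\leq T$, and each
$1/r_\ell$ is integrable. So \eqref{infinity} and \eqref{singular}
hold. For negative times use Remark~\ref{rem:reverse}.
\end{proof}

For $N$ Dirac particles, with $\hbar=1$, the wavefunction takes values
in $(\CCC^4)^{\otimes N}$, and the Hamiltonian and current are
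\[
  H_{\rm D}=-\I c\sum_{i=1}^N\valpha_i\cdot\nabla_i+V\,,\qquad
  j=\bigl(|\psi|^2,\ c\,\psi^*\valpha_1\psi,\dots,
  c\,\psi^*\valpha_N\psi\bigr)\,.
\]
Here $\valpha_i$ are the Dirac matrices of particle $i$, and the
Hermitian matrix $V(q)$ includes the mass terms. If $V$ is smooth on
$\RRR^{3N}$, then by Chernoff \cite{Chernoff} $H_{\rm D}$ is
essentially self-adjoint on $C_0^\infty$, solutions with data in
$C_0^\infty$ are smooth in $(t,q)$, and $\E^{-\I tH_{\rm D}}$ has
finite propagation speed.

\begin{theorem}
Let $V$ be smooth and $\psi(t)=\E^{-\I tH_{\rm D}}\psi(0)$, where
$\psi(0)$ is smooth and $\|\psi(0)\|=1$. Then
$|\psi(0)|^2$-almost every trajectory exists for all $t\in\RRR$, and
the $|\psi(t)|^2$ distributions are equivariant.
\end{theorem}

\begin{proof}
On any bounded region of space-time, $\psi$ agrees with a solution
whose initial value has been smoothly cut off far away. So $\psi$ is
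smooth, and $j$ is a current by the Dirac equation and unitarity. The
component of $\valpha_i$ along any unit vector has norm $1$, whence
$|J|\leq c\sqrt N\,j^0$. Corollary~\ref{cor:bounded} applies.
\end{proof}

\section{Global Existence of Bohmian Mechanics}\label{sec:Schr}

Now let the $S_\ell$ be affine subspaces of codimension $3$, as for
Coulomb potentials. Let $A\in C^1(\conf,\RRR^d)$, let $V(q)$ be a
Hermitian $k\times k$ matrix, and let $m_1,\dots,m_d>0$ be masses with
minimum $m_0$. With $D=\nabla-\I A$, the Schr\"odinger equation and
its current are
\begin{equation}\label{Schr}
  \I\partial_t\psi=-\sum_{i=1}^d\frac{D_i^2\psi}{2m_i}+V\psi\,,\qquad
  j^0=|\psi|^2\,,\qquad J_i=\frac{1}{m_i}\,\Im\psi^*D_i\psi\,.
\end{equation}

\begin{theorem}\label{thm:Schr}
Let $\psi\in C^2(\RRR\times\conf,\CCC^k)$ solve \eqref{Schr}, with
$\|\psi(t)\|=1$ for all $t$ and
\begin{equation}\label{kinetic}
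  \int_{-T}^T dt\,\|D\psi(t)\|^2<\infty\qquad\text{for all }T>0\,.
\end{equation}
Then $|\psi(0)|^2$-almost every trajectory exists for all $t\in\RRR$,
and the $|\psi(t)|^2$ distributions are equivariant.
\end{theorem}

\noindent\textbf{Remark.}
\begin{enumerate}
\addtocounter{enumi}{4}
\item Theorem~3 of \cite{TT} assumes that $\psi(0)$ lies in the domain
of a self-adjoint Hamiltonian and that
$\|\nabla\psi\|^2+\|A\psi\|^2+\|A\cdot\nabla\psi\|^2$ is locally
integrable in time, which implies \eqref{kinetic}. The domain
condition and the last term serve there to verify \eqref{nodes}. We
state $A\in C^1$ explicitly in order that $j$ be $C^1$, a property
that the proof in \cite{TT} uses as well. For the verification of the
hypotheses for molecular Hamiltonians and form-bounded potentials, see
\cite{bmex} and \cite[Sec.~5]{TT}.
\end{enumerate}

\begin{proof}[ of Theorem~\ref{thm:Schr}]
The field $j$ is $C^1$, and \eqref{Schr} gives $\div j=0$. Since
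$|J|\leq|\psi|\,|D\psi|/m_0$ and $\|\psi(t)\|=1$, it is a current.

Fix $t$ with $\|D\psi(t)\|<\infty$ and put $u=|\psi(t)|$. This
function is locally Lipschitz on $\conf$, and $u\nabla u=\Re\psi^*D\psi$
gives the diamagnetic inequality $|\nabla u|\leq|D\psi|$ almost
everywhere. Almost every line parallel to a coordinate axis misses all
the $S_\ell$, and $u$ is locally absolutely continuous on such lines.
Hence $u\in H^1(\RRR^d)$. Hardy's inequality
$\|v/|y|\|\leq2\|\nabla v\|$ for $v\in H^1(\RRR^3)$, applied in the
three variables normal to $S_\ell$ as in \cite{bmex}, yields
$\|u/r_\ell\|\leq2\|D\psi\|$. By the Cauchy--Schwarz inequality,
\[
  \int_\conf dq\,|J|\leq\frac{\|D\psi(t)\|}{m_0}\,,\qquad
  \int_\conf dq\,\frac{|J|}{r_\ell}\leq\frac{2\|D\psi(t)\|^2}{m_0}\,.
\]
Both bounds are integrable over $[-T,T]$ by \eqref{kinetic}. So
\eqref{infinity} and \eqref{singular} hold for $j$ and for its time
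reverse, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
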